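\documentclass[preprint,3p]{elsarticle}

\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\begin{frontmatter}

\title{A sharp stability criterion for K-field kinks in two-dimensional dilaton gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of self-gravitating K-field kinks is re-examined in the two-dimensional dilaton gravity of Mann, Morsink, Sikkema and Steele. The known stability criteria are shown to be insufficient, because they were derived in a gauge that is singular at a maximum of the warp factor. From a regular perturbation equation, a necessary and sufficient criterion is obtained: a kink obeying the known criteria has exactly one exponentially growing mode if its warp factor has a maximum and an explicit integral is positive, and has none otherwise. As examples, the cuscuton, $\phi^4$ and sine-Gordon kinks are shown to become unstable above a critical coupling. For a canonical scalar, every kink between two AdS$_2$ horizons is proved to be nonlinearly unstable. For the linearly stable ones, an arbitrarily small perturbation of compact support leaves every observer only a finite proper time.
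\end{abstract}

\end{frontmatter}

\section{Introduction}

In two spacetime dimensions, the back-reaction of matter on geometry can often be followed analytically, which makes two-dimensional (2D) gravity a useful testing ground for problems of stability and collapse, see \cite{GKV} for a review. Since the Einstein-Hilbert term is topological, the dynamics is usually supplied by a dilaton $\varphi$, as in the Jackiw-Teitelboim theory \cite{Jackiw,Teitelboim}. The model of Mann, Morsink, Sikkema and Steele (MMSS) \cite{MMSS} also gives the dilaton a kinetic term. Coupled to a scalar K-field $\phi$, it has the action
\begin{equation}\label{action}
S=\frac1\kappa\int d^2x\sqrt{-g}\left[-\frac12(\nabla\varphi)^2+\varphi R+\kappa\mathcal L(\phi,X)\right],\qquad X=-\frac12(\nabla\phi)^2,\quad \kappa>0 .
\end{equation}

This model supports kinks that join two AdS$_2$ regions and serve as smooth 2D analogues of the Randall-Sundrum brane \cite{RS}. St\"otzel found a sine-Gordon kink \cite{Stoetzel}, and Zhong developed a superpotential formalism and a perturbation theory for canonical scalars \cite{Zhong2021}. Zhong, Li and Liu \cite{ZLL} extended the analysis to K-fields. Working in the dilaton gauge $\delta\varphi=0$, they factorized the perturbation Hamiltonian and concluded that a static solution is linearly stable whenever
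\begin{equation}\label{old}
\mathcal L_X>0,\qquad \gamma\equiv1+2X\frac{\mathcal L_{XX}}{\mathcal L_X}>0,
\end{equation}
where subscripts denote partial derivatives. The same approach was developed further in Refs.~\cite{ZhongNormal,FengZhong,ZGL}.

For a brane-like kink, however, the warp factor has a maximum, and the effective potential of these works is singular there. In an exactly solvable model, Zhong \cite{ZhongPT} cautioned that factorization need not imply stability in this situation, and noticed that the regular partner Hamiltonian has a negative eigenvalue. The kink was nevertheless concluded to be stable, because the singular Hamiltonian has none. A similar difficulty is known for ghost-scalar wormholes, where a gauge that freezes the throat hides a growing mode \cite{GGS,BKZ}. Our linear analysis follows that lesson. Beyond linear order, kink-antikink collisions in the MMSS model have recently been simulated \cite{HeZhong,HZZ}. Ref.~\cite{HZZ} observed that the conformal factor at the center decays as $t^{-2}$, which suggests that only a finite proper time elapses there. We are not aware of an earlier proof of stability or instability of a single kink under the full field equations.

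This work has two aims. The first is to replace \eqref{old} by a necessary and sufficient criterion. In Sec.~\ref{Sec2} we show that a kink obeying \eqref{old} has at most one growing mode, whose presence is decided by the sign of a number $\Delta$ computed from the warp factor. In Sec.~\ref{Sec3} we find that this mode does occur for solutions of Refs.~\cite{Stoetzel,Zhong2021,ZLL,ZhongPT}. The second aim is to go beyond linear order. In Sec.~\ref{Sec4} we prove that all canonical kinks between two AdS$_2$ horizons are nonlinearly unstable, whatever the sign of $\Delta$. We conclude in Sec.~\ref{Sec5}.

\section{Model and linear stability analysis}
\label{Sec2}

The action \eqref{action} gives the Einstein equation
\begin{equation}\label{Ein}
\nabla_\mu\varphi\nabla_\nu\varphi+2\nabla_\mu\nabla_\nu\varphi-\frac12g_{\mu\nu}\left[(\nabla\varphi)^2+4\nabla^2\varphi\right]
=-\kappa\left(\mathcal L_X\nabla_\mu\phi\nabla_\nu\phi+g_{\mu\nu}\mathcal L\right)
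\end{equation}
and the dilaton equation $\nabla^2\varphi+R=0$. By diffeomorphism invariance, the scalar equation follows from these two wherever $\nabla\phi\neq0$.

By a kink we mean a smooth static solution of the form studied in Ref.~\cite{ZLL},
\begin{equation}
ds^2=-e^{2A(x)}dt^2+dx^2,\qquad\varphi=2A(x),\qquad\partial_x\phi>0,\qquad x\in\mathbb R,
\end{equation}
along which $\mathcal L$ is smooth and satisfies \eqref{old}. We define
\begin{equation}\label{defs}
\rho\equiv e^{-A},\qquad h\equiv-\partial_xA,\qquad\sigma\equiv\partial_xh=\frac\kappa4\mathcal L_X(\partial_x\phi)^2>0,
\end{equation}
where the last equality is a consequence of \eqref{Ein}. Thus $h$ increases from a limit $-k_-$ to a limit $k_+$. The warp factor is either monotonic, or it has a single maximum, at the zero $x_0$ of $h$. The second case occurs when both $k_+$ and $k_-$ are positive. We use the conformal coordinate $r=\int\rho\,dx$, and write dots and primes for $\partial_t$ and $\partial_r$. On the background,
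\begin{equation}
\rho'=h,\qquad\rho\rho''=\sigma .
\end{equation}

At $x_0$ the gradient of $\varphi$ vanishes. Hence $\delta\varphi(x_0,t)$ is gauge invariant, and the dilaton gauge excludes every perturbation for which it is nonzero. To find a gauge that is always available, note that the metric $\eta_{\mu\nu}\equiv e^{-\varphi}g_{\mu\nu}$ has curvature $e^{\varphi}(R+\nabla^2\varphi)=0$. In Minkowski coordinates for $\eta$, any solution, static or not, reads
\begin{equation}\label{gauge}
ds^2=\rho^{-2}(-dt^2+dr^2),\qquad\rho(t,r)=e^{-A}=e^{-\varphi/2}.
\end{equation}
This is the form used in the simulations \cite{HeZhong,HZZ}. For a linear mode proportional to $e^{i\omega t}$ with $\omega\neq0$, it is reached without any integration. One solves algebraically for the vector field that removes $\delta\eta_{tt}$ and $\delta\eta_{tr}$, and linearized flatness then gives $\omega^2\delta\eta_{rr}=0$. No gauge freedom remains for such a mode.

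In the gauge \eqref{gauge} the dilaton equation is an identity, and Eq.~\eqref{Ein} becomes
\begin{align}
\dot\rho'&=\frac\kappa4\rho\,\mathcal L_X\dot\phi\phi',\label{tr}\\
\rho\rho''-\frac12(\rho'^2-\dot\rho^2)&=\frac\kappa4\left(\rho^2\mathcal L_X\dot\phi^2-\mathcal L\right),\label{tt}\\
\rho\ddot\rho+\frac12(\rho'^2-\dot\rho^2)&=\frac\kappa4\left(\rho^2\mathcal L_X\phi'^2+\mathcal L\right).\label{rr}
\end{align}
Let us write the perturbations as $\delta\rho=u$ and $\delta\phi=\rho\phi'\xi$, and set
\begin{equation}
C\equiv u'-\sigma\xi,\qquad E\equiv\xi'+\frac u{\rho^2}.
\end{equation}
From $X=\frac12\rho^2(\dot\phi^2-\phi'^2)$ we find $\delta X=\rho\xi X'+2X\rho E$. Any function $F(\phi,X)$ therefore varies by
\begin{equation}
\delta F=\rho\xi F'+2XF_X\,\rho E .
\end{equation}
To first order, the right-hand side of \eqref{tt} is $F=-\frac\kappa4\mathcal L$, with background values $F=\sigma-\frac12h^2$ and $2XF_X=\sigma$. That of \eqref{rr} is $F=\frac\kappa4(\mathcal L-2X\mathcal L_X)$, with $F=\frac12h^2$ and $2XF_X=\gamma\sigma$. The linearizations of \eqref{tr}--\eqref{rr} are then
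\begin{equation}
\dot C=0,\qquad\rho C'-hC=0,\qquad\rho\ddot u+hC=\gamma\sigma\rho E .
\end{equation}
For $\omega\neq0$ they are equivalent to $C=0$ together with
\begin{equation}\label{master}
\hat Hu\equiv-\gamma\sigma\left[\left(\frac{u'}\sigma\right)'+\frac u{\rho^2}\right]=\omega^2u .
\end{equation}
This equation is regular everywhere. Its solutions are in one-to-one correspondence with the smooth modes of the full linearized system, modulo gauge, through
\begin{equation}\label{recon}
\delta\varphi=-\frac{2u}\rho,\qquad\delta g_{\mu\nu}=\delta\varphi\,g_{\mu\nu},\qquad\delta\phi=\frac{\rho\phi'}\sigma u' .
\end{equation}

For comparison, the potential of Ref.~\cite{ZLL} is $f^{-1}\partial_y^2f$, where $dy=\gamma^{-1/2}dr$ and $f=\mathcal L_X^{1/2}\gamma^{1/4}\partial_x\phi/\partial_xA$. In terms of $\gamma^{-1/4}\sigma^{-1/2}u$, Eq.~\eqref{master} is a Schr\"odinger equation in $y$ with the partner potential $f\,\partial_y^2f^{-1}$. The corresponding norm and quadratic form are
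\begin{equation}
\|u\|^2=\int\frac{u^2}{\gamma\sigma}dr,\qquad Q[u]=\int\left(\frac{u'^2}\sigma-\frac{u^2}{\rho^2}\right)dr .
\end{equation}

Two facts determine the sign of $Q$. First, differentiation shows that $\hat H$ annihilates
\begin{equation}
h\qquad\text{and}\qquad u_a\equiv\rho+(a-r)h,\quad a\in\mathbb R .
\end{equation}
Second, for smooth $u$ of compact support and any smooth $v>0$, integration by parts gives
\begin{equation}\label{Jacobi}
Q[u]=\int\frac{v^2}\sigma\left[\left(\frac uv\right)'\right]^2dr+\int\frac{\hat Hv}v\,\frac{u^2}{\gamma\sigma}dr .
\end{equation}
Choosing $v=|h|$ outside a compact interval, we see that $\hat H$ is bounded below. We take its Friedrichs extension, and call the kink linearly stable if there is no spectrum with $\omega^2<0$. The dimension of the negative spectral subspace is then the largest dimension of a space of test functions on which $Q$ is negative definite. When $y$ covers the real line no choice of boundary condition is involved, because a Schr\"odinger operator on the line that has a smooth potential and is bounded below is essentially self-adjoint \cite{Hartman}. This is the case for all the unstable examples below.

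If the warp factor is monotonic, $v=|h|$ is positive everywhere and \eqref{Jacobi} gives $Q\ge0$, in agreement with Ref.~\cite{ZLL}.

Suppose now that $h$ vanishes at $r_0=r(x_0)$. Then $\rho\ge\rho_0\equiv\rho(r_0)$, and $r$ covers the real line. We introduce
\begin{equation}
\tau(r)\equiv r-\frac\rho h,\qquad\tau'=\frac\sigma{h^2}>0,\qquad u_a=h\,(a-\tau).
\end{equation}
On $r<r_0$, $\tau$ increases from a limit $r_-\ge-\infty$ to $+\infty$. On $r>r_0$, it increases from $-\infty$ to a limit $r_+\le+\infty$. Let
\begin{equation}
\Delta\equiv r_+-r_-\in(-\infty,+\infty].
\end{equation}
Geometrically, $\tau(r)$ is the point where the tangent to the convex graph of $\rho$ meets the $r$-axis. When $k_\pm$ and $r_\pm$ are finite, the asymptotes of the graph are $\pm k_\pm(r-r_\pm)$, so $r_\pm$ are the positions at which the two AdS$_2$ regions would have their conformal boundaries.

If $\Delta\le0$, choose $a\in[r_+,r_-]$. Then $h$ and $a-\tau$ have the same sign on both sides of $r_0$, and $u_a(r_0)=\rho_0$. Thus $u_a>0$ everywhere, and \eqref{Jacobi} with $v=u_a$ gives $Q\ge0$.

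If $\Delta>0$, choose $a\in(r_-,r_+)$. Then $u_a$ has two simple zeros $r_1<r_0<r_2$. The function $\tilde u$ that equals $u_a$ on $[r_1,r_2]$ and vanishes elsewhere has $Q[\tilde u]=0$. For a test function $\chi$ supported near $r_2$ with $\chi(r_2)=1$,
\begin{equation}
Q[\tilde u+\epsilon\chi]=2\epsilon\frac{u_a'(r_2)}{\sigma(r_2)}+\epsilon^2Q[\chi].
\end{equation}
This is negative for small $\epsilon$ of one sign, and stays negative when the corners of $\tilde u$ are smoothed. Hence the negative spectrum is not empty. On the other hand, a test function with $u(r_0)=0$ can be written as $u=h\chi$ with smooth $\chi$, and then
\begin{equation}
Q[h\chi]=\int\left[\frac{h^2\chi'^2}\sigma+\left(\frac{h\chi^2}\rho\right)'\right]dr\ge0 .
\end{equation}
So $Q$ is non-negative on a subspace of codimension one, and the negative spectrum is a single simple eigenvalue $-\lambda^2$.

To evaluate $\Delta$, we use $h$ as a coordinate. The function $\tau+\rho_0/h$ is smooth at $r_0$, and its derivative with respect to $h$ is $(\rho-\rho_0)/h^2$. Therefore
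\begin{equation}\label{Delta}
\frac\Delta{\rho_0}=\int_{-k_-}^{k_+}\left(\frac\rho{\rho_0}-1\right)\frac{dh}{h^2}-\frac1{k_+}-\frac1{k_-},\qquad
\ln\frac\rho{\rho_0}=\int_0^h\frac{\tilde h\,d\tilde h}{\sigma(\tilde h)} .
\end{equation}
We have obtained the following criterion.
\begin{quote}
\emph{A kink obeying \eqref{old} is linearly stable if and only if its warp factor is monotonic or $\Delta\le0$. Otherwise it has exactly one exponentially growing mode.}
\end{quote}
The criterion depends on the Lagrangian only through the warp factor. Since $d\tau=\frac\kappa4f^2dy$, the number $4\Delta/\kappa$ is the finite part, at $r_0$, of the divergent norm of the zero mode $f$.

It is now clear why the growing mode was missed. As the ground state of $\hat H$ it has no zeros, so $u(r_0)\neq0$. In the dilaton gauge the scalar perturbation is $\delta\phi-\phi'u/h$, which has a pole at $r_0$ and is not normalizable. The pole is produced by the gauge transformation, while the fields \eqref{recon} are smooth.

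Often the sign of $\Delta$ can be found without integrating. For finite $k_\pm$, let
\begin{equation}
\sigma_*(h)\equiv(k_+-h)(k_-+h).
\end{equation}
If $\sigma=\sigma_*$, the second formula of \eqref{Delta} gives $\rho=\rho_0(1-h/k_+)^{-a_+}(1+h/k_-)^{-a_-}$, with $a_\pm=k_\pm/(k_++k_-)<1$. In this case $(\rho-\rho_0)/h^2$ has the smooth primitive $[\rho_0-\rho\sigma_*/(k_+k_-)]/h$. Since $\rho\sigma_*$ vanishes at both ends, we get $\Delta=0$. Moreover, \eqref{Delta} shows that $\Delta$ increases when $\sigma(h)$ is lowered. Hence
\begin{equation}\label{compare}
\sigma>\sigma_*\ \text{everywhere}\ \Longrightarrow\ \Delta<0,\qquad
\sigma<\sigma_*\ \text{everywhere}\ \Longrightarrow\ \Delta>0 .
\end{equation}

\section{Models with a critical coupling}
\label{Sec3}

The cuscuton model of Ref.~\cite{ZLL} has $\mathcal L=X-\alpha\sqrt{-2X}-V(\phi)$ with $\alpha\ge0$. Its kinks satisfy \eqref{old}, with $\gamma\le1$. They are generated from a superpotential $W(\phi)$ by
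\begin{equation}
\partial_x\phi=W_\phi,\qquad h=\frac\kappa4(W+\alpha\phi),\qquad V=\frac12W_\phi^2-\frac\kappa8(W+\alpha\phi)^2 .
\end{equation}
The solution of that paper has $W=c+\phi-\frac13\phi^3$ and $\phi=\tanh x$, so that $k_\pm=\frac\kappa4(\alpha+\frac23\pm c)$. For $|c|\ge\alpha+\frac23$ the warp factor is monotonic, and the kink is linearly stable for every $\kappa$.

Let $|c|<\alpha+\frac23$. With $q\equiv\sech^2x\in(0,1]$, we have
\begin{equation}
\sigma=\frac\kappa4q(\alpha+q),\qquad k_\pm\mp h=\frac\kappa4(1\mp\phi)\left[\alpha+\frac13(1\mp\phi)(2\pm\phi)\right],
\end{equation}
and therefore
\begin{equation}
\frac{\sigma_*}\sigma=\frac\kappa4\,\frac B{\alpha+q},\qquad B\equiv\alpha^2+\frac23\alpha(1+q)+\frac19q(3+q).
\end{equation}
The parameter $c$ has dropped out. The identities
\begin{align}
B-\left(\alpha+\tfrac13\right)(\alpha+q)&=\tfrac13\alpha(1-q)+\tfrac19q^2>0,\\
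\left(\alpha+\tfrac23\right)(\alpha+q)-B&=\tfrac13\alpha q+\tfrac19q(3-q)>0
\end{align}
show that $\sigma_*/\sigma$ lies strictly between $\frac\kappa4(\alpha+\frac13)$ and $\frac\kappa4(\alpha+\frac23)$. Furthermore, $A(x)-A(x_0)$ is proportional to $\kappa$. By \eqref{Delta} and monotone convergence, $\kappa\Delta/\rho_0$ is thus a non-decreasing, left-continuous function of $\kappa$. Using \eqref{compare}, we conclude that the kink is linearly unstable exactly when $\kappa$ exceeds a critical value $\kappa_{\rm cr}(\alpha,c)$, where
\begin{equation}\label{kcr}
\frac{12}{3\alpha+2}\le\kappa_{\rm cr}<\frac{12}{3\alpha+1}.
\end{equation}

A large enough cuscuton term therefore destabilizes the kink at any value of $\kappa$. For $\kappa=c=1$, the values adopted in Ref.~\cite{ZLL}, the kink is linearly stable for $\alpha\le10/3$, which includes the cases plotted there, and unstable for $\alpha\ge11/3$. At $\alpha=0$ we recover the canonical $\phi^4$ kink of Ref.~\cite{Zhong2021}. Here $B/q=(3+q)/9\le4/9$, with equality only at $x=0$, which improves \eqref{kcr} to $9\le\kappa_{\rm cr}<12$.

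For the sine-Gordon kink \cite{Stoetzel,Zhong2021} the threshold is exact. Take $\alpha=0$ and $W=c+\sin\phi$ with $|c|<1$. Then $\phi=\arcsin(\tanh x)$, $h=\frac\kappa4(c+\tanh x)$ and $\sigma_*/\sigma=\kappa/4$, so that
\begin{equation}
\kappa_{\rm cr}=4 .
\end{equation}

The growing mode itself can be displayed in the model of Ref.~\cite{ZhongPT}, where $\mathcal L=X-V+U(\phi)(X+\frac12W_\phi^2)^2$. This model has the same sine-Gordon background with $c=0$, and $U$ is chosen so that $\gamma=\rho^2$. With $k\equiv\kappa/4$ we have $\rho=\cosh^kx$, and Eq.~\eqref{master} reads
\begin{equation}
-\partial_x^2u+(k-2)\tanh x\,\partial_xu-k\sech^2x\,u=\omega^2u .
\end{equation}
Its ground state is $u=\sech x$, with $\omega^2=1-k$. For $\kappa>4$, Eq.~\eqref{recon} gives, up to a common factor,
\begin{equation}
\delta\phi=e^{\sqrt{k-1}\,t}\tanh x\,\sech^kx,\qquad\delta\varphi=2k\,e^{\sqrt{k-1}\,t}\sech^{k+1}x,\qquad\delta g_{\mu\nu}=\delta\varphi\,g_{\mu\nu}.
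\end{equation}
This perturbation is smooth and localized. Its $\omega^2$ is the partner eigenvalue $1-2l$ noticed in Ref.~\cite{ZhongPT}, where $l$ is the exponent in $f\propto\cosh^lx/\sinh x$, which for this background equals $k/2$. That eigenvalue thus describes a physical instability.

\section{Nonlinear stability analysis}
\label{Sec4}

We now take $\mathcal L=X-V(\phi)$ with smooth $V$, and a kink between two AdS$_2$ horizons. By this we mean that $\phi$ is bounded and $0<k_\pm<\infty$. The static fields will be written $\bar A$, $\bar\phi$, $\bar\rho$, while $h$ and $\sigma$ keep their background meaning. Then $\bar\rho\sim k_\pm|r|$ as $r\to\pm\infty$. Eq.~\eqref{rr} shows that $\partial_x\bar\phi$ is bounded, so $\sigma$ is bounded and $\bar\phi'\to0$ at both ends.

Let $x^\pm=\frac12(t\pm r)$ and $\partial_\pm=\partial_t\pm\partial_r$. In the gauge \eqref{gauge}, the field equations consist of two wave equations and two constraints \cite{HeZhong}:
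\begin{gather}
\partial_+\partial_-A=\frac\kappa2e^{2A}V,\qquad\partial_+\partial_-\phi=-e^{2A}V_\phi,\label{wave}\\
\mathcal C_\pm\equiv\frac{\partial_\pm^2\rho}\rho-\frac\kappa4(\partial_\pm\phi)^2=0.\label{null}
\end{gather}
Eqs.~\eqref{wave} alone imply $\partial_\mp\mathcal C_\pm=0$. The constraints say that $\rho$ is convex along every null line.

\paragraph{The case $\Delta>0$}
We promote the growing mode to an exact solution by the standard method of high-order approximate solutions \cite{Grenier,DM}. For $Z=(A-\bar A,\phi-\bar\phi)$, Eqs.~\eqref{wave} take the form
\begin{equation}\label{Zeq}
\ddot Z+\hat DZ=N(r,Z),\qquad\hat D=-\partial_r^2+M(r).
\end{equation}
The matrix $M$ tends to zero at infinity and $N$ is at least quadratic in $Z$. All their derivatives are bounded for bounded $Z$. For $\mu>0$, the operator $\hat D+\mu^2$ from the Sobolev space $H^2$ to $L^2(dr)$ is therefore Fredholm of index zero, and its kernel lies in every $H^n$.

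This kernel is nontrivial only for $\mu=\lambda$. To see it, note that the perturbation \eqref{recon} satisfies
\begin{equation}\label{L2}
\int(\delta A)^2dr=\int\frac{u^2}{\bar\rho^2}dr,\qquad\frac\kappa4\int(\delta\phi)^2dr=\int\frac{u'^2}\sigma dr .
\end{equation}
Because $\sigma/\bar\rho^2$ is bounded, both integrals are finite for the ground state of $\hat H$, which thus gives a kernel element $Z_1$ at $\mu=\lambda$. Conversely, let $Z\neq0$ be in the kernel. The linearized constraints of $e^{\mu t}Z$ are constant along null lines and vanish uniformly as $t\to-\infty$, so they vanish identically. Hence $u=-\bar\rho\,\delta A$ is a nonzero solution of \eqref{master} with $\omega^2=-\mu^2$, and the integrals \eqref{L2} are finite. Multiplying \eqref{master} by $\zeta^2u/\sigma$, where $\zeta$ is a cutoff with $|\zeta|,|\zeta'|\le1$, and integrating gives $\mu^2\|\zeta u\|^2\le\text{const}\,(1+\|\zeta u\|)$. So $u$ is normalizable, and $\mu=\lambda$.

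It follows that $\hat D+j^2\lambda^2$ is invertible for $j\ge2$. We can then determine the $Z_j$ recursively so that $Z^{(n)}=\sum_{j=1}^ne^{j\lambda t}Z_j$ solves \eqref{Zeq} up to an error $O(e^{(n+1)\lambda t})$ in $H^3$ as $t\to-\infty$. Since $M$ and its derivatives are bounded, the linear evolution on $H^3\times H^2$ grows at most like $e^{\Lambda t}$ for some $\Lambda$. Fix $n\ge2$ with $n\lambda>\Lambda$, and write the equation for $Y=Z-Z^{(n)}$ in Duhamel form, integrated from $t=-\infty$. On the unit ball of the norm
\begin{equation}
\sup_{t\le T}e^{-n\lambda t}\|(Y,\dot Y)\|_{H^3\times H^2},
\end{equation}
both the source and the Lipschitz constant of the Duhamel map are $O(e^{\lambda T})$. For sufficiently negative $T$ the map is a contraction, and we obtain an exact solution $Z=e^{\lambda t}Z_1+O(e^{2\lambda t})$ on $t\le T$.

The constraints hold, again because $\mathcal C_\pm$ are constant along null lines and vanish as $t\to-\infty$. Since $u(r_0)\neq0$, at early times there is a point near $r_0$ with $A'=0$ and $\dot A\neq0$. There $\nabla\varphi$ is timelike, so this solution is not the static kink in other coordinates. Consequently:
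\begin{quote}
\emph{If $\Delta>0$, there is an exact solution, not diffeomorphic to the kink, that converges to the kink as $t\to-\infty$. Data arbitrarily close to the kink thus evolve into a fixed configuration away from it.}
\end{quote}

\paragraph{The case $\Delta\le0$}
Now there is no growing mode, and we use the convexity of $\rho$ instead. We first construct small initial data, then bound $\rho$ from below, and finally show that radiation makes $\rho$ grow fast enough to render proper time finite.

Consider an initial slice $\Sigma$ with proper length $x$, future unit normal $n$ and extrinsic curvature $K$. Keep $A=\bar A(x)$ and $\phi=\bar\phi(x)$ on $\Sigma$, and let $P=n^\mu\nabla_\mu A$ and $\Pi=n^\mu\nabla_\mu\phi$. After subtracting the static equations, the normal-normal and normal-tangential components of \eqref{Ein} are
\begin{equation}\label{constr}
2KP=P^2+\frac\kappa4\Pi^2,\qquad\partial_xP+(K-P)h=-\frac\kappa4\Pi\,\partial_x\bar\phi .
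\end{equation}
Fix any $b>0$, and put $z=2b^2/[b^2-(x-x_0)^2]\ge2$ on $|x-x_0|<b$. For every $\epsilon>0$, Eqs.~\eqref{constr} are solved exactly by
\begin{equation}\label{data}
P=-\epsilon\exp\left(-\int_{x_0}^x\left[\frac{z^2-1}2h+z\sqrt\sigma\right]dx\right),\qquad\Pi=\frac{2z}{\sqrt\kappa}P,\qquad K=\frac{1+z^2}2P .
\end{equation}
Since $h$ has the sign of $x-x_0$, the exponent tends to $-\infty$ at both endpoints, like the inverse distance to them. Extended by zero, \eqref{data} is therefore a smooth perturbation of compact support, proportional to $\epsilon$.

In the flat metric $\eta$, the slice has arc length $ds=\bar\rho\,dx$, so we may identify $s$ with the static $r$-coordinate. Its extrinsic curvature is $(K-P)/\bar\rho$. Thus $\Sigma$ is the curve
\begin{equation}
(dt,dr)=(\sinh\vartheta,\cosh\vartheta)\,ds,\qquad d\vartheta=(K-P)\,dx=\frac{z^2-1}2P\,dx
\end{equation}
in the Minkowski plane. It consists of a compact arc with endpoints $p_\pm$ and two straight half-lines $\Sigma_\pm$. We choose the frame so that $t=0$ at $x_0$ and $\vartheta=\mp\theta$ on $\Sigma_\pm$. Then $\theta$ is a positive multiple of $\epsilon$. Define
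\begin{equation}
s_\pm=r\cosh\theta\pm t\sinh\theta+\text{const},
\end{equation}
with constants such that $s_\pm=s$ on $\Sigma_\pm$. In the domain of dependence of $\Sigma_\pm$, the solution is the boosted kink $\bar\rho(s_\pm)$, $\bar\phi(s_\pm)$. Along the arc $ds_\pm/ds=\cosh(\vartheta\pm\theta)=1+O(\epsilon^2)$, and hence
\begin{equation}\label{sdiff}
s_+-s_-=2t\sinh\theta+O(\epsilon^2),
\end{equation}
where the last term is a constant.

Let $\mathcal M$ be the maximal future development. This is the largest region above $\Sigma$ that contains the causal past of each of its points, down to $\Sigma$, and on which \eqref{wave} has a smooth solution with these data. The constraints \eqref{null} hold on $\Sigma$, and so on $\mathcal M$. By continuous dependence on the data, for small $\epsilon$ the region $\mathcal M$ contains all points above $\Sigma$ with $t\le1$.

Because $\Delta\le0$, both $r_\pm$ are finite. Consider the affine functions $\ell_\pm=\pm k_\pm(s_\pm-r_\pm)$. The static kink satisfies $\bar\rho(s)>k_+(s-r_+)$, as a strictly convex function lies above its asymptote, and also $h<k_+$. It follows that
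\begin{equation}
\rho-\ell_+>0,\qquad\partial_-(\rho-\ell_+)>0
\end{equation}
on $\Sigma_+$, and by continuity on the compact arc when $\epsilon$ is small. These inequalities also hold on $\Sigma_-$. Indeed $h<0$ there, so $\rho$ increases and $\ell_+$ decreases both toward the left along $\Sigma_-$ and in the direction $\partial_-$. Since $\rho-\ell_+$ is convex in $x^-$, we obtain $\rho>\ell_+$ throughout $\mathcal M$. In the same way, $\rho>\ell_-$. Adding the two bounds and using \eqref{sdiff}, we get
\begin{equation}\label{lower}
\left(\frac1{k_+}+\frac1{k_-}\right)\rho>2t\sinh\theta-\Delta+O(\epsilon^2).
\end{equation}
For small $\epsilon$ this gives $\rho\ge c_1t$ for $t\ge1$, with $c_1>0$.

The proper time along a future-directed timelike curve that starts on $\Sigma$ is
\begin{equation}
\mathcal T=2\int\frac{\sqrt{dx^+dx^-}}\rho .
\end{equation}
The part with $t\le1$ contributes a finite amount. If $x^+$ and $x^-$ are both bounded on the curve, $\mathcal T$ is finite by \eqref{lower}. If only $x^+$ is unbounded, then eventually $\rho>\ell_+\ge\text{const}\cdot x^+$, and $\mathcal T$ is finite by the Cauchy-Schwarz inequality. The same is true if only $x^-$ is unbounded. There remains the case where both tend to infinity, and then $\mathcal M$ is the whole future of $\Sigma$.

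In that case we show that radiation reaches a horizon. The solution cannot equal the respective boosted kink in both future light cones of $p_+$ and $p_-$. Otherwise $s_+=s_-$ would hold where the cones overlap, contradicting $\theta\neq0$. Suppose that it differs in the cone of $p_+$, the other case being symmetric. We pass to the rest frame of the right kink, which only rescales and shifts $x^\pm$, and let $Z$ be the deviation from that kink. The cone is $\{x^+\ge x^+_p,\ x^-\ge x^-_p\}$. Let $w\ge x^-_p$ be the largest number such that $Z=0$ in the cone for $x^-\le w$, and consider the strip
\begin{equation}
\mathcal S=\{x^+\ge x^+_p,\ w\le x^-\le w+d\},\qquad0<d\le1 .
\end{equation}
On $x^-=w$ we have $Z=\partial_-Z=0$. Wherever $|Z|\le1$ in $\mathcal S$, Eqs.~\eqref{wave} and $e^{2\bar A}=O(r^{-2})$ give $|\partial_+\partial_-Z|\le m(x^+)|Z|$, with $m$ integrable and independent of $d$. Choose $d$ so that $d\int m\le\frac12$ and $|Z|\le\frac14$ on the edge $x^+=x^+_p$. From
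\begin{equation}\label{Goursat}
Z(x^+,x^-)=Z(x^+_p,x^-)+\int_{x^+_p}^{x^+}\!\!\int_w^{x^-}\partial_+\partial_-Z
\end{equation}
and a continuity argument, $|Z|\le\frac12$ in $\mathcal S$. Therefore, as $x^+\to\infty$, $Z$ converges in $C^1[w,w+d]$ to a limit $Z_\infty=(A_\infty,\phi_\infty)$. Subtracting the limit from \eqref{Goursat} gives $\sup_{\mathcal S}|Z|\le2\sup|Z_\infty|$. By the definition of $w$, the limit $Z_\infty$ is not identically zero.

The ratio $\rho/(k_+x^+)$ converges in $C^1$ to $\beta\equiv e^{-A_\infty}$, and the constraint $\mathcal C_-=0$ yields
\begin{equation}
\partial_-^2\beta=\frac\kappa4(\partial_-\phi_\infty)^2\beta,\qquad\beta(w)=1,\qquad\partial_-\beta(w)=0 .
\end{equation}
If $\partial_-\phi_\infty$ vanished identically, so would $Z_\infty$. Hence $\partial_-\beta(w+d)>0$. On the line $x^-=w+d$, both $\rho$ and $\partial_-\rho$ thus exceed $c_2x^+$ for large $x^+$, with $c_2>0$. By convexity,
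\begin{equation}\label{quad}
\rho\ge c_2\,x^+(1+x^--w-d)
\end{equation}
for all such $x^+$ and all $x^-\ge w+d$. The late part of the curve therefore has proper time at most
\begin{equation}
\frac2{c_2}\left[\int^\infty\frac{dx^+}{(x^+)^2}\right]^{1/2}\left[\int_{w+d}^\infty\frac{dx^-}{(1+x^--w-d)^2}\right]^{1/2}<\infty .
\end{equation}
On the static kink, by contrast, the geodesic $x=x_0$ has infinite length. We have proved the following.
\begin{quote}
\emph{If $\Delta\le0$, then for every $b>0$ and all sufficiently small $\epsilon>0$, every timelike curve in the maximal future development of the data \eqref{data} has finite proper length.}
\end{quote}

When $V$ and $V_\phi$ are bounded, as for the sine-Gordon kink, one can say how the evolution ends. By \eqref{lower} the sources in \eqref{wave} are bounded, so $\mathcal M$ is the whole future of $\Sigma$. Along every inextendible timelike curve, $\varphi=-2\ln\rho$ then reaches $-\infty$ in finite proper time, although the curvature $R=\kappa V$ stays bounded.

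When $\Delta<0$, the special form \eqref{data} is not needed. Take any smooth solution of the constraints that differs from the kink data only on $|x-x_0|\le b$, and is sufficiently $C^1$-close to them. After reversing time if necessary, $\theta\ge0$, and \eqref{lower} holds with an error smaller than $|\Delta|$. So $\rho$ is again bounded away from zero. The condition $\theta\neq0$ was otherwise used only to exclude a solution that is static in both cones. Such a solution has $s_+=s_-$, agrees with the kink outside a compact triangle, and hence agrees with it everywhere. Thus every such perturbation that is not a mere change of slice has a development in which all proper times are finite toward the future, or all are finite toward the past.

\section{Conclusion}
\label{Sec5}

In this work, we determined which K-field kinks of the MMSS gravity are linearly stable. The conditions \eqref{old} suffice when the warp factor is monotonic. When it has a maximum, the dilaton gauge is singular, and the further condition $\Delta\le0$ is necessary and sufficient. The cuscuton, $\phi^4$ and sine-Gordon kinks of the literature violate this condition above a critical coupling, which we bounded on both sides in the first two cases and found exactly in the third.

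For a canonical scalar, we also showed that no kink between two AdS$_2$ horizons is stable under the full field equations. If $\Delta>0$, the growing mode extends to an exact solution. If $\Delta\le0$, an arbitrarily small amount of radiation reaching a horizon makes the proper time of every observer finite. Related effects in higher dimensions are the singular horizons found by Chamblin and Gibbons \cite{CG} and the big crunches seen in brane collisions \cite{OSL}. At fixed $r$, the bound \eqref{quad} gives $e^A=O(t^{-2})$, the rate observed numerically in Ref.~\cite{HZZ} for the different problem of kink-antikink collisions.

Several questions remain open. Our nonlinear results do not cover non-canonical scalars or kinks with a monotonic warp factor, and we have not determined the final state for $\Delta>0$. Static solutions with non-monotonic $\phi$ require a separate treatment, because Eq.~\eqref{master} is singular where $\phi'=0$. It would also be interesting to find the analogue of $\Delta$ in the generalized dilaton gravity of Ref.~\cite{ZGL}.

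\begin{thebibliography}{99}
\bibitem{GKV} D. Grumiller, W. Kummer, D. V. Vassilevich, Phys. Rept. 369 (2002) 327, arXiv:hep-th/0204253.
\bibitem{Jackiw} R. Jackiw, Nucl. Phys. B 252 (1985) 343.
\bibitem{Teitelboim} C. Teitelboim, Phys. Lett. B 126 (1983) 41.
\bibitem{MMSS} R. B. Mann, S. M. Morsink, A. E. Sikkema, T. G. Steele, Phys. Rev. D 43 (1991) 3948.
\bibitem{RS} L. Randall, R. Sundrum, Phys. Rev. Lett. 83 (1999) 4690, arXiv:hep-th/9906064.
\bibitem{Stoetzel} B. St\"otzel, Phys. Rev. D 52 (1995) 2192, arXiv:gr-qc/9501033.
\bibitem{Zhong2021} Y. Zhong, JHEP 04 (2021) 118, arXiv:2101.10928.
\bibitem{ZLL} Y. Zhong, F.-Y. Li, X.-D. Liu, Phys. Lett. B 822 (2021) 136716, arXiv:2108.10166.
\bibitem{ZhongNormal} Y. Zhong, Phys. Lett. B 827 (2022) 136947, arXiv:2112.08683.
\bibitem{FengZhong} J. Feng, Y. Zhong, EPL 137 (2022) 49001, arXiv:2202.02946.
\bibitem{ZGL} Y. Zhong, H. Guo, Y.-X. Liu, Kink solutions in generalized 2D dilaton gravity, arXiv:2308.13786.
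\bibitem{ZhongPT} Y. Zhong, JHEP 09 (2022) 165, arXiv:2207.12681.
\bibitem{GGS} J. A. Gonz\'alez, F. S. Guzm\'an, O. Sarbach, Class. Quantum Grav. 26 (2009) 015010.
\bibitem{BKZ} K. A. Bronnikov, R. A. Konoplya, A. Zhidenko, Phys. Rev. D 86 (2012) 024028, arXiv:1205.2224.
\bibitem{HeZhong} Z.-T. He, Y. Zhong, Kink collisions in a two-dimensional gravity model, arXiv:2607.13620.
\bibitem{HZZ} Z.-T. He, Y. Zhong, A. Zengino\u{g}lu, Hyperboloidal method for kink collisions in two-dimensional dilaton gravity, arXiv:2612.22601.
\bibitem{Hartman} P. Hartman, Duke Math. J. 15 (1948) 697.
\bibitem{Grenier} E. Grenier, Commun. Pure Appl. Math. 53 (2000) 1067.
\bibitem{DM} T. Duyckaerts, F. Merle, Geom. Funct. Anal. 18 (2009) 1787.
\bibitem{CG} A. Chamblin, G. W. Gibbons, Phys. Rev. Lett. 84 (2000) 1090, arXiv:hep-th/9909130.
\bibitem{OSL} J. Omotani, P. M. Saffin, J. Louko, Phys. Rev. D 84 (2011) 063526, arXiv:1107.3938.
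\end{thebibliography}

\end{document}
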